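\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\hf}{\tfrac12}

\title{The maximal posterior partition in the Dirichlet Process Gaussian
Mixture Model for arbitrary input distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

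\begin{abstract}
Dirichlet process mixtures are a standard tool for clustering when the number of
groups is unknown. For the Gaussian model with fixed within-cluster covariance
$\Sigma$, Rajkowski proved that the MAP (maximum a posteriori) partition of an
i.i.d.\ sample approaches the maximisers of an explicit function $\Delta$,
provided that the input distribution $P$ has a density and bounded support. We
prove convergence for every $P$ on $\R^d$, with no moment or regularity
assumption, and for any data whose empirical distributions converge weakly to
$P$. The limiting partitions are finite if and only if
$\PP(\norm{\Sigma^{-1/2}X}>t)\le e^{-t^2/2+O(t)}$. If this condition fails, the
number of MAP clusters tends to infinity. If it holds, that number is almost
surely $O((\ln n)^{(d-1)/2})$ for an i.i.d.\ sample, and this order is optimal.
For a normal input with covariance $\Sigma$ the MAP partition is eventually a
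single cluster. For a sample from the Dirichlet process mixture itself the number
of clusters diverges, which answers a question of Rajkowski.
\end{abstract}

\section{Introduction}
\subsection{Motivation and new contributions}

A Dirichlet Process Mixture Model (DPMM) turns a data set into a posterior
distribution on its partitions. Miller and Harrison \cite{MH13,MH14} showed that
this posterior is inconsistent for the number of components, even when the data
are standard normal. Later work shows that a prior on the concentration parameter
can restore consistency \cite{ALRZ}, and gives conditions under which the
posterior number of clusters grows logarithmically \cite{Asc}. These results do
not describe the most probable partition, which can behave very differently from
a typical one.

The MAP partition in the Gaussian DPMM was analysed by Rajkowski \cite{Raj}. His
central result (Proposition 3 there) concerns an i.i.d.\ sample from an absolutely
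continuous distribution $P$ with bounded support. It says that the convex hulls
of the MAP clusters approach the finite partitions of $\R^d$ that maximise a
function $\Delta$. Bounded support excludes every distribution that the model can
generate. The extension to unbounded inputs, even Gaussian ones, is left open in
\cite[Section 5]{Raj}, and so is the question whether the number of MAP clusters
diverges when the data come from the model. The subsequent papers \cite{RN,NR}
extend the separation of clusters and the function $\Delta$ to other conjugate
models. We know of no work that removes the boundedness assumption.

Our conclusions are listed below; $K_n$ is the number of MAP clusters.
\begin{enumerate}
\item The convergence theorem holds for \emph{every} $P$, once countable
partitions are allowed and a (possibly infinite) constant is removed from
$\Delta$. The data need not be independent, and $o(n)$ of them may be altered
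arbitrarily.
\item A necessary and sufficient tail condition decides whether the limiting
partitions are finite. When it fails, $K_n\to\infty$.
\item When it holds, $K_n=O((\ln n)^{(d-1)/2})$ for i.i.d.\ data. Thus on the
line $K_n$ is bounded exactly when the tail condition holds. This equivalence is
false in every dimension $d\ge2$, where the order $(\ln n)^{(d-1)/2}$ is attained.
\item If $P$ is a location mixture of normals with covariance $\Sigma$, the MAP
partition is eventually a single cluster if and only if there is only one
component.
\item For a sample from the DPMM, $K_n\to\infty$ almost surely. On the line,
however, $K_n=O(\sqrt{\ln\ln n})$, whereas the true number of clusters is of
order $\ln n$.
\end{enumerate}

Maximising $\Delta$ is the Lagrangian form of entropy-constrained vector
quantisation, and we borrow the formulation in terms of codebooks from Chou,
Lookabaugh and Gray \cite{CLG}. Linder \cite{Lin} proved that the cost of
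empirically optimal quantisers converges to the optimum for sources with a finite
second moment. Gy\"orgy, Linder, Chou and Betts \cite{GLCB} proved that optimal
quantisers exist, and that they are finite for tails lighter than Gaussian and
infinite for heavier tails. Our criterion is exact, and so also decides the
critical case, which contains all finite mixtures of normals with covariance
$\Sigma$. Removing an infinite constant from a clustering criterion is a device
known for $k$-means, where heavy tails can nevertheless destroy consistency
\cite{BJZ}. The idea of testing the MAP partition by merging clusters and moving
observations comes from \cite{Raj}. The main new ingredient is a comparison
confined to a ball, with an error that does not depend on where the remaining
observations lie.

\subsection{Organisation of the article}

Section \ref{sec:main} defines the model and states the results. Section
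\ref{sec:ex} applies them to particular inputs. Section \ref{sec:det} derives the
convergence theorem from three lemmas, and Section \ref{sec:disc} describes what
remains open. The longer proofs are in Supplement A.

\section{Main results}\label{sec:main}
\subsection{The Model}

Fix $\alpha>0$, $\mu_0\in\R^d$ and positive definite matrices $\Sigma,T$. A
partition $\cJ$ of $[n]=\{1,\dots,n\}$ has prior probability proportional to
$\prod_{J\in\cJ}\alpha(|J|-1)!$ (the Chinese Restaurant Process). Each cluster
receives an independent centre from $\cN(\mu_0,T)$. Given the centres, the
observations are independent and normal, with covariance $\Sigma$ and mean equal
to the centre of their cluster. The substitution $x\mapsto\Sigma^{-1/2}(x-\mu_0)$
changes $T$ but not the posterior on partitions. Hence \emph{we assume throughout
that $\mu_0=0$ and $\Sigma=\Id$.}

Given $x_1,\dots,x_n\in\R^d$ and a non-empty $J\subseteq[n]$, put $p_J=|J|/n$,
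$\bar x_J=|J|^{-1}\sum_{i\in J}x_i$ and
\[
W(J,\theta)=\hf\sum_{i\in J}\norm{x_i-\theta}^2+\hf\theta^tT^{-1}\theta,
\qquad W(J)=\min_\theta W(J,\theta).
\]
The minimum is attained at $\theta_J=(\Id+T^{-1}/|J|)^{-1}\bar x_J$, which we call
the \emph{centre} of $J$. Gaussian integration shows that the posterior
probability of $\cJ$ is proportional to $\exp\{-\sum_{J\in\cJ}F(J)\}$, where
\begin{equation}\label{eq:F}
F(J)=W(J)-\ln(|J|-1)!+\hf\ln\det(\Id+|J|T)-\ln\alpha .
\end{equation}
This is a rearrangement of \cite[Remark 2.1]{Raj}. We set
$F(\emptyset)=W(\emptyset)=0$.

\begin{dfn}
A \emph{MAP partition} $\hat\cJ_n$ is any partition of $[n]$ that minimises
$\sum_JF(J)$. Its elements are the \emph{clusters}, and $K_n=|\hat\cJ_n|$. A
cluster $J$ \emph{meets} a set $D$ if $x_i\in D$ for some $i\in J$.
\end{dfn}

All results hold for every choice of minimiser. We write
$P_n=\frac1n\sum_i\delta_{x_i}$. Unless the data are said to be i.i.d., they are
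deterministic, they may be chosen afresh for each $n$, and $n$ may run through
any infinite set of integers.

\subsection{Results}

Let $P$ be a Borel probability measure on $\R^d$ and let $X\sim P$. A
\emph{$P$-partition} is a finite or countable family $\cA$ of Borel sets of
positive probability, called \emph{cells}, such that almost every $x$ lies in
exactly one cell $A(x)$. Put $\mu_A=\E(X\mid X\in A)$. The function studied in
\cite{Raj} is
\[
\Delta(\cA)=\sum_{A\in\cA}P(A)\big(\hf\norm{\mu_A}^2+\ln P(A)\big).
\]
For heavy-tailed $P$ this series need not make sense. Let $Q(x)$ be the cube of
the form $z+[0,1)^d$, $z\in\mathbb Z^d$, that contains $x$, and put
$h(x)=-\ln P(Q(x))$. We define
\begin{equation}\label{eq:Dstar}
\Delta^*(\cA)=\E\big[h(X)+\ln P(A(X))-\hf\norm{X-\mu_{A(X)}}^2\big],
\end{equation}
with $\Delta^*(\cA)=-\infty$ if some $\mu_A$ does not exist. We show in Section
\ref{sec:code} that $\Delta^*$ is well defined and has a finite supremum for
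every $P$. If $\E\norm X^2<\infty$, then $\Delta^*-\Delta$ is the finite constant
$\E h(X)-\hf\E\norm X^2$, so the two functions have the same maximisers. Let $\M$
be the set of $P$-partitions that maximise $\Delta^*$.

We compare $\hat\cJ_n$ with a $P$-partition in two ways:
\[
\rho_n(\cA)=\inf\frac1n\sum_k\big|\{i\in J_k: x_i\notin A_k\}\big|,\qquad
\rho_n^P(\cA)=\inf\sum_kP\big(\conv\{x_i:i\in J_k\}\,\triangle\,A_k\big).
\]
The infima run over all listings $J_1,J_2,\dots$ of the clusters and
$A_1,A_2,\dots$ of the cells, with empty sets allowed in both lists. The first
quantity is the fraction of misclassified observations. The second dominates the
distance used in \cite{Raj}, which has a maximum in place of the sum.

\begin{prop}\label{p:main}
Let $P$ be any Borel probability measure on $\R^d$.
\begin{enumerate}[(a)]
\item $\M\neq\emptyset$. If $\{A_k\}\in\M$, $p_k=P(A_k)$ and
$\theta_k=\mu_{A_k}$, then $A_k$ agrees up to a null set with the open convex set
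\[
\big\{x:\ \hf\norm{x-\theta_k}^2-\ln p_k<\hf\norm{x-\theta_j}^2-\ln p_j
\text{ for all }j\ne k\big\},
\]
with which we identify it from now on.
\item Suppose that $P_n\to P$ weakly, and list the clusters as
$J_{n,1},J_{n,2},\dots$ by non-increasing size. Every subsequence has a further
subsequence along which, for some $\{A_1,A_2,\dots\}\in\M$ and each of its cells
$A_k$,
\[
|J_{n,k}|/n\to P(A_k),\qquad \bar x_{J_{n,k}}\to\mu_{A_k},
\]
and, for every compact $E\subset A_k$, all observations in $E$ belong to
$J_{n,k}$ when $n$ is large.
\item If $P_n\to P$ weakly, then $\inf_{\cA\in\M}\rho_n(\cA)\to0$. If in addition
$P$ is absolutely continuous, then $\inf_{\cA\in\M}\rho_n^P(\cA)\to0$.
\end{enumerate}
In particular, (b) and (c) hold almost surely for an i.i.d.\ sample from $P$.
\end{prop}
\begin{proof} See Section \ref{sec:det}. \end{proof}

The statement about convex hulls cannot hold for all $P$: if $P$ is uniform on a
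circle, the hull of every finite sample has probability zero.

The next result determines when the limits are finite. The relevant condition is
\begin{equation}\label{eq:tail}
\E\exp\big\{\hf(\norm X-c)_+^2\big\}<\infty\quad\text{for some }c\ge0,\tag{$*$}
\end{equation}
or equivalently $\PP(\norm X>t)\le e^{-t^2/2+O(t)}$ as $t\to\infty$.

\begin{prop}\label{p:finite}
If \eqref{eq:tail} holds, every member of $\M$ is finite. If it fails, every
member of $\M$ is infinite, and $K_n\to\infty$ whenever $P_n\to P$ weakly.
\end{prop}
\begin{proof} See Supplement A. \end{proof}

This gives the exact range of the original theorem, which involves finite
partitions only.

\begin{cor}
Let $P$ be absolutely continuous with $\E\norm X^2<\infty$, and let $\M_\Delta$ be
the set of maximisers of $\Delta$ among finite $P$-partitions. If \eqref{eq:tail}
holds, then $\M_\Delta\ne\emptyset$ and
$\inf_{\cA\in\M_\Delta}\rho_n^P(\cA)\to0$ almost surely for an i.i.d.\ sample.
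Otherwise $\M_\Delta=\emptyset$.
\end{cor}
\begin{proof}
Merge all cells of an infinite $\cA$ after the $k$-th into one cell, of
probability $\varepsilon_k$. The new value of $\Delta$ is at least the $k$-th
partial sum of $\Delta(\cA)$ plus $\varepsilon_k\ln\varepsilon_k$, and this tends
to $\Delta(\cA)$. So $\M_\Delta$ is the set of finite members of $\M$. Now apply
Propositions \ref{p:main} and \ref{p:finite}.
\end{proof}

Even when the limit is finite, the MAP partition may have small clusters far from
the origin. We bound their number.

\begin{prop}\label{p:count}
Suppose that $P_n\to P$ weakly and that numbers $c_n\ge1$ satisfy
$\sup_n\frac1n\sum_{i\le n}\exp\{\hf(\norm{x_i}-c_n)_+^2\}<\infty$. Then
\[
K_n=O\big(c_n(c_n+\sqrt{\ln n})^{d-1}\big).
\]
In particular, under \eqref{eq:tail} an i.i.d.\ sample has
$K_n=O((\ln n)^{(d-1)/2})$ almost surely.
\end{prop}
\begin{proof} See Supplement A. \end{proof}

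For $d=1$ we obtain a dichotomy: almost surely $K_n$ is bounded if
\eqref{eq:tail} holds, and tends to infinity if it fails. In any dimension, small
clusters disappear if $X$ is integrable and
\begin{equation}\label{eq:light}
\sup_{\norm u=1}\PP\big(u\cdot(X-\E X)>t\big)=o(e^{-t^2/2})
\quad\text{as }t\to\infty.\tag{$**$}
\end{equation}
This condition covers all bounded inputs, and also $\cN(\nu,\Id)$.

\begin{prop}\label{p:light}
For an i.i.d.\ sample from a distribution satisfying \eqref{eq:light}, almost
surely $\liminf_n\min_{J\in\hat\cJ_n}|J|/n>0$, and for all large $n$ the number
$K_n$ equals $|\cA|$ for some $\cA\in\M$.
\end{prop}
\begin{proof} See Supplement A. \end{proof}

Finally, the order $(\ln n)^{(d-1)/2}$ is optimal, and $o$ cannot be replaced by
$O$ in \eqref{eq:light}.

\begin{prop}\label{p:sharp}
Let $d\ge2$. There is a symmetric distribution $P$ satisfying \eqref{eq:tail},
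with $\sup_{\norm u=1}\PP(u\cdot X>t)=O(e^{-t^2/2})$, such that for an i.i.d.\
sample
\[
\limsup_{n\to\infty}K_n/(\ln n)^{(d-1)/2}>0\quad\text{almost surely.}
\]
\end{prop}
\begin{proof} See Supplement A. \end{proof}

\section{Examples}\label{sec:ex}

In the first three examples the data are i.i.d. Recall that $\Sigma=\Id$.

\subsection{Normal distribution}

\begin{cor}\label{c:normal}
Let $P=\cN(\nu,S)$. If all eigenvalues of $S$ are at most $1$, then almost surely
$K_n=1$ for all large $n$. Otherwise $K_n\to\infty$ almost surely.
\end{cor}
\begin{proof}
In the second case \eqref{eq:tail} fails. In the first case \eqref{eq:light}
holds, so it suffices to show that $\{\R^d\}$ is the only maximiser. Let
$0<P(A)<1$ and $\lambda=\mu_A-\nu$. By Jensen's inequality,
\[
P(A)e^{\norm\lambda^2/2}\le
\E\big[e^{\lambda\cdot(X-\nu)-\norm\lambda^2/2}\mathbf 1_A(X)\big]<1 .
\]
Hence
$\Delta(\cA)-\Delta(\{\R^d\})=\sum_AP(A)(\hf\norm{\mu_A-\nu}^2+\ln P(A))<0$
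whenever $|\cA|\ge2$.
\end{proof}

In the example of \cite{MH13} the posterior probability of a single cluster tends
to zero. By Corollary \ref{c:normal}, the single cluster is nevertheless the
posterior mode for all large $n$.

\subsection{Exponential distribution and heavier tails}

For exponential input, \cite{Raj} obtains $K_n\to\infty$ when the within-cluster
variance is small enough. Since \eqref{eq:tail} fails at every scale, this is
true for all values of the model parameters. The same applies to the Cauchy
distribution. There $\Delta$ is undefined on every finite partition, yet
Proposition \ref{p:main} still describes the limits.

\subsection{Mixtures of normals}

\begin{cor}\label{c:mix}
Let $P=G*\cN(0,\Id)$ for a probability measure $G$. If $\supp G$ is unbounded,
then $K_n\to\infty$ almost surely. If it is bounded, then \eqref{eq:tail} holds,
every $\cA\in\M$ satisfies $\supp G\subseteq\conv\{\mu_A:A\in\cA\}$, and almost
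surely $\liminf_nK_n\ge1+\dim\conv\supp G$.
\end{cor}
\begin{proof} See Supplement A. \end{proof}

So $K_n=1$ eventually if $G$ is a point mass, and $K_n\ge2$ eventually in every
other case. For the equal mixture of $\cN(-1.01,1)$ and $\cN(1.01,1)$, it is
computed in \cite[Section 3.3]{Raj} that one cluster scores better than the split
at zero. Corollary \ref{c:mix} shows that a third partition beats both.

\subsection{A sample from the DPMM}

Let $G$ be a Dirichlet process with concentration $\alpha$ and base measure
$\cN(0,T)$. Let $X_i=\xi_i+Z_i$, where the $\xi_i$ are i.i.d.\ from $G$ given $G$,
and the $Z_i$ are independent standard normal vectors.

\begin{cor}
Almost surely $K_n\to\infty$ and $K_n=O\big((\ln n)^{(d-1)/2}\sqrt{\ln\ln n}\big)$.
\end{cor}
\begin{proof}
The distinct values of the $\xi_i$, in order of appearance, are i.i.d.\ from
$\cN(0,T)$, and almost surely $(\alpha+o(1))\ln n$ of them appear by time $n$
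\cite{KH}. Thus $\supp G$ is unbounded, and Corollary \ref{c:mix} applies
conditionally on $G$. Also
$c_n=1+\max_{i\le n}\norm{\xi_i}=O(\sqrt{\ln\ln n})$ almost surely. We have
$(\norm{X_i}-c_n)_+\le(\norm{Z_i}-1)_+$ for $i\le n$, and
$\E\exp\{\hf(\norm{Z_1}-1)_+^2\}<\infty$. The upper bound follows from the strong
law of large numbers and Proposition \ref{p:count}.
\end{proof}

\section{Detailed presentation of Proposition \ref{p:main}}\label{sec:det}

From now on $C$ denotes a finite constant that may change from line to line but
does not depend on $n$ or on the clusters considered. We write
$\ln_+=\max(\ln,0)$.

\subsection{Codebooks}\label{sec:code}

\begin{dfn}
A \emph{codebook} is a non-empty, at most countable family $w=(p_k,\theta_k)_k$
with $p_k>0$, $\sum_kp_k\le1$ and $\theta_k\in\R^d$. We put
\[
\ell_{w,k}(x)=\hf\norm{x-\theta_k}^2-\ln p_k,\qquad
\ell_w=\min_k\ell_{w,k},\qquad \Lambda(w)=\E[h(X)-\ell_w(X)],
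\]
and let $V_k(w)$ be the set on which $k$ is the only minimising index. A codebook
is \emph{optimal} if it maximises $\Lambda$.
\end{dfn}

We have $\ell_{w,k}\ge-\ln p_k$, and only finitely many $p_k$ exceed a given
positive number. So on a bounded set only finitely many indices compete for the
minimum. Hence $\ell_w$ is continuous and $V_k(w)$ is open. The set $V_k(w)$ is
convex because the differences $\ell_{w,k}-\ell_{w,j}$ are affine.

For $s>0$ and $\theta\in\R^d$, summation over the unit cubes gives
\begin{equation}\label{eq:exp}
\E e^{h(X)-s\norm{X-\theta}^2}\le\sum_Q\sup_{x\in Q}e^{-s\norm{x-\theta}^2}\le C(d,s).
\end{equation}
In particular $\E h(X)<\infty$ if $\E\norm X^2<\infty$. Since $\sum_k p_k\le1$,
we also get $\E e^{h(X)-\ell_w(X)}\le C(d,\hf)$. Therefore $h-\ell_w$ has an
integrable positive part, and $\Lambda$ is bounded above. If $\cA$ is a
$P$-partition whose cells have means and $w_\cA=(P(A),\mu_A)_{A\in\cA}$, then the
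integrand in \eqref{eq:Dstar} is at most $h-\ell_{w_\cA}$. So $\Delta^*$ is well
defined, and
\begin{equation}\label{eq:DL}
\Delta^*(\cA)\le\Lambda(w_\cA).
\end{equation}
The partition into unit cubes has $\Delta^*\ge-d/2$, so both suprema are finite.

The next lemma is the usual optimality condition for quantisers \cite{CLG},
proved here without moments.

\begin{lem}\label{l:lloyd}
If $w=(p_k,\theta_k)_k$ is optimal, then $\{V_k(w)\}_k\in\M$, $P(V_k(w))=p_k$ and
$\mu_{V_k(w)}=\theta_k$. Conversely, if $\cA\in\M$, then $w_\cA$ is optimal and
the cells of $\cA$ agree with the sets $V_k(w_\cA)$ up to null sets.
\end{lem}
\begin{proof} See Supplement A. \end{proof}

\subsection{Local properties of the MAP partition}

For $i\in J\in\hat\cJ_n$ put $\hat\ell_i=\hf\norm{x_i-\theta_J}^2-\ln p_J$. Let
$\kappa=1/(2+2\norm T)$. The following two lemmas hold for all data.

\begin{lem}\label{l:moves}
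Let $J\neq J'$ be clusters. With $C$ depending only on $d,\alpha,T$:
\begin{enumerate}[(a)]
\item for $i\in J$,
$\ \hat\ell_i\le\hf\norm{x_i-\theta_{J'}}^2-\ln p_{J'}+\dfrac d{2|J'|}
+\mathbf 1_{\{|J|=1\}}\ln_+\alpha$;
\item $\ln(p_{J'}/p_J)+\kappa\norm{\bar x_J}^2/|J|\le
\hf\norm{\bar x_J-\theta_{J'}}^2+\ln_+\alpha$;
\item $\ln(p_{J'}/p_J)\le C(1+\norm{\theta_J-\theta_{J'}}^2)$;
\item each unit cube contains the centres of at most $C$ clusters.
\end{enumerate}
\end{lem}
\begin{proof} See Supplement A. \end{proof}

The key step is to repartition the observations inside a bounded set according to
a codebook, while keeping the grouping of all the others.

\begin{lem}\label{l:cut}
Let $D$ be a bounded Borel set and $v$ a codebook. Put $\varepsilon_n=1-P_n(D)$,
and let $K_n(D)$ be the number of clusters that meet $D$. Then
\[
\frac1n\sum_{i:\,x_i\in D}\hat\ell_i\le\int_D\ell_v\,dP_n
+\varepsilon_n\ln\frac e{\varepsilon_n}
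+\frac{(1+\ln_+\alpha)K_n(D)+C\ln(n+1)}n ,
\]
where $C$ depends only on $D,v,\alpha,T$, and the middle term is $0$ if
$\varepsilon_n=0$.
\end{lem}
\begin{proof} See Supplement A. \end{proof}

A first consequence removes the moment assumption from
\cite[Proposition 2]{Raj}.

\begin{cor}\label{c:local}
Suppose that $\liminf_nP_n(D_0)>0$ for some ball $D_0$. Then for every ball $D$
there is $\gamma>0$ such that, for large $n$, every cluster $J$ that meets $D$
has $p_J\ge\gamma$ and $\norm{\theta_J}\le1/\gamma$.
\end{cor}
\begin{proof}
Apply Lemma \ref{l:cut} to $D_0$ and the codebook with the single pair $(1,0)$,
using $K_n(D_0)\le n$. The right-hand side is bounded, so for large $n$ some
$x_i\in D_0$ has $\hat\ell_i\le C$. Both terms of $\hat\ell_i$ are non-negative.
Hence the cluster $J_0$ of this observation has $-\ln p_{J_0}\le C$ and
$\norm{\theta_{J_0}}\le C$. Now $\hat\ell_i\le C$ for all $x_i\in D$: this is
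clear for $i\in J_0$, and otherwise it is Lemma \ref{l:moves}(a) with $J'=J_0$.
The claim follows in the same way as for $J_0$.
\end{proof}

\subsection{Convergence of the MAP partitions}

\begin{proof}[Proof of Proposition \ref{p:main}]
Let $P_n\to P$ weakly. Then Corollary \ref{c:local} applies. Write $p_{n,k}$ and
$\theta_{n,k}$ for the relative size and the centre of $J_{n,k}$, both taken to
be zero when $k>K_n$.

\emph{The limiting codebook.} Within any subsequence, a diagonal argument gives a
further one along which $p_{n,k}\to p_k$ and
$\theta_{n,k}\to\theta_k\in\R^d\cup\{\infty\}$ for all $k$. Let
$\cK=\{k:p_k>0,\ \theta_k\in\R^d\}$. Since $p_{n,k}\le1/k$, Corollary
\ref{c:local} shows that, for each ball $D$ and large $n$, all clusters that meet
$D$ have indices in a fixed finite set $\cK_D\subseteq\cK$. In particular
$\cK\ne\emptyset$, and $w=(p_k,\theta_k)_{k\in\cK}$ is a codebook. Moreover,
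uniformly over $x_i\in D$,
\begin{equation}\label{eq:unif}
\hat\ell_i=\ell_{w,k}(x_i)+o(1)\ge\ell_w(x_i)+o(1)\qquad\text{if }i\in J_{n,k}.
\end{equation}

\emph{Optimality.} Let $v$ be any codebook, let $D$ be a ball about the origin
with $P(\partial D)=0$, and put $\varepsilon=1-P(D)$. By \eqref{eq:unif}, Lemma
\ref{l:cut} and weak convergence,
$\int_D\ell_w\,dP\le\int_D\ell_v\,dP+\varepsilon\ln(e/\varepsilon)$. The function
$h$ is integrable on $D$, since $D$ meets finitely many cubes. Hence
\[
\int_D(h-\ell_w)\,dP\ge\int_D(h-\ell_v)\,dP-\varepsilon\ln(e/\varepsilon).
\]
Both integrands have integrable positive parts on $\R^d$. Letting $D$ increase to
$\R^d$ gives $\Lambda(w)\ge\Lambda(v)$, so $w$ is optimal. Every $P$ is the weak
limit of some empirical distributions, so Lemma \ref{l:lloyd} now proves (a).

\emph{Part (b).} Put $A_k=V_k(w)$ for $k\in\cK$. By Lemma \ref{l:lloyd} these sets
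form a member of $\M$, with $P(A_k)=p_k$ and $\mu_{A_k}=\theta_k$. Thus
$\sum_{k\in\cK}p_k=1$, so $p_k=0$ for $k\notin\cK$ and $\cK$ is an initial
segment of the positive integers. For $k\in\cK$ we have
$\bar x_{J_{n,k}}=\theta_{n,k}+T^{-1}\theta_{n,k}/|J_{n,k}|\to\theta_k$.

Let $E\subset A_k$ be compact and let $D\supseteq E$ be a ball. Suppose that
$x_i\in E$ and $i\in J_{n,j}$ with $j\ne k$. For large $n$ we have $j\in\cK_D$,
and the sizes of both clusters tend to infinity. Lemma \ref{l:moves}(a) gives
$\ell_{w,j}(x_i)\le\ell_{w,k}(x_i)+o(1)$. This is impossible for large $n$,
because each of the finitely many functions $\ell_{w,j}-\ell_{w,k}$ has a
positive minimum on $E$.

\emph{Part (c).} It suffices to prove convergence along the subsequences of (b).
Given $\delta>0$, choose finitely many compact sets $E_k\subset A_k$ whose
interiors have total probability above $1-\delta$. For large $n$ they contain
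more than $(1-\delta)n$ observations, all correctly classified. So
$\rho_n(\{A_k\})\to0$.

Now let $P$ be absolutely continuous. Put $H_{n,k}=\conv\{x_i:i\in J_{n,k}\}$ and
$A_k=\emptyset$ for $k\notin\cK$. The boundary of a convex set is Lebesgue-null,
so $P$-almost every $x\in A_k$ is interior to $\conv(A_k\cap\supp P)$. Such an
$x$ is interior to the hull of finitely many points of $A_k\cap\supp P$, and it
stays in the hull when these points are moved slightly. For large $n$, small
closed balls around these points contain observations, which belong to $J_{n,k}$
by (b). Hence $x\in H_{n,k}$ eventually, and
$\sum_kP(A_k\setminus H_{n,k})\to0$ by dominated convergence.

By \cite[Proposition 1]{Raj}, the hulls of two MAP clusters share at most one
point. So $\sum_kP(H_{n,k})\le1=\sum_kP(A_k)$, and therefore
$\sum_kP(H_{n,k}\setminus A_k)\le\sum_kP(A_k\setminus H_{n,k})\to0$.
\end{proof}

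\section{Discussion}\label{sec:disc}

Proposition \ref{p:main} leaves no assumption on the input distribution. The
reason is visible in Lemma \ref{l:cut}: distant observations can keep their own
clusters, so they enter the comparison only through their number. This is not
possible in $k$-means, where an outlier may use up one of the $k$ available
centres \cite{BJZ}.

Some questions are not settled here. We treat only the Gaussian model with fixed
within-cluster covariance, and we give no rate of convergence. Also, for $d\ge2$
and a finite mixture of at least two normals with covariance $\Sigma$, we have
shown that the limiting partitions are finite and that
$K_n=O((\ln n)^{(d-1)/2})$, but not that $K_n$ is bounded. By Proposition
\ref{p:sharp}, a proof of boundedness would have to use more than an upper bound
on the tails.

\newpage
\appendix
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{lem}{0}
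\begin{center}\Large\textbf{Supplement A}\\ \small Proofs\end{center}

\section*{Proof of Lemma \ref{l:lloyd}}

Let $\Lambda(w)>-\infty$, so that $h-\ell_w$ is integrable. Let $k(x)$ be any
Borel choice of an index minimising $\ell_{w,k}(x)$, and put $A_k=\{x:k(x)=k\}$.
On $A_k$,
\[
\tfrac14\norm{x-\theta_k}^2=\big(h(x)-\tfrac14\norm{x-\theta_k}^2\big)
-\big(h(x)-\ell_w(x)\big)+\ln p_k .
\]
By \eqref{eq:exp}, $\norm x^2$ is therefore integrable on $A_k$. Let $\cA$ consist
of those $A_k$ that have positive probability. Integrating cell by cell,
\[
\Delta^*(\cA)=\Lambda(w)+\hf\sum_{A_k\in\cA}P(A_k)\norm{\mu_{A_k}-\theta_k}^2
+\sum_{A_k\in\cA}P(A_k)\ln\frac{P(A_k)}{p_k}.
\]
By Gibbs' inequality the last sum is non-negative, and it vanishes only if
$P(A_k)=p_k$ for all $k$. Together with \eqref{eq:DL}, this gives
$\sup\Delta^*=\sup\Lambda$.

If $w$ is optimal, it follows that $\cA\in\M$, $P(A_k)=p_k$ and
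$\mu_{A_k}=\theta_k$, \emph{whatever} the choice of $k(x)$. If two indices tied
for the minimum on a set of positive probability, assigning that set to one or to
the other would give different values of $P(A_k)$. So ties are null, and
$A_k=V_k(w)$ up to a null set.

Conversely, if $\cA\in\M$, then $w_\cA$ is optimal and \eqref{eq:DL} is an
equality. Hence $A(x)$ is a minimising index for almost every $x$, and we have
just seen that this index is almost surely unique. \qed

\section*{Proof of Lemma \ref{l:moves}}

We use the following facts, here and below. Completing the square gives
\begin{equation}\label{eq:square}
W(J,\theta)-W(J)=\hf(\theta-\theta_J)^t(|J|\Id+T^{-1})(\theta-\theta_J)
\le C|J|\norm{\theta-\theta_J}^2 .
\end{equation}
If $J$ and $B$ are disjoint and non-empty, the definition of $W$ as a minimum
gives
\begin{equation}\label{eq:add}
\hf\sum_{i\in B}\norm{x_i-\theta_{J\cup B}}^2\le W(J\cup B)-W(J)\le
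\hf\sum_{i\in B}\norm{x_i-\theta_J}^2 .
\end{equation}
The left inequality also holds for $J=\emptyset$. The function
$g(m)=\hf\ln\det(\Id+mT)$ is non-negative, increasing and subadditive, with
$g(m+1)-g(m)\le d/(2m)$ and $g(m)\le C\ln(m+1)$. Put $m=|J|$ and $m'=|J'|$.

(a) By \eqref{eq:add},
\begin{align*}
F(J)-F(J\setminus\{i\})&\ge\hf\norm{x_i-\theta_J}^2-\ln m
-\mathbf 1_{\{m=1\}}\ln_+\alpha,\\
F(J'\cup\{i\})-F(J')&\le\hf\norm{x_i-\theta_{J'}}^2-\ln m'+d/(2m').
\end{align*}
Moving $i$ to $J'$ cannot decrease $\sum F$, so the first difference is at most
the second.

(b), (c) Merging $J$ and $J'$ cannot decrease $\sum F$ either. Since
$\frac{(m+m'-1)!}{(m-1)!\,(m'-1)!}\ge(m'/m)^m$, we get from \eqref{eq:add} that
\[
m\ln(m'/m)\le U+\ln\alpha,\qquad
U=\hf\sum_{i\in J}\norm{x_i-\theta_{J'}}^2-W(J).
\]
The identity
$U=\frac m2\norm{\bar x_J-\theta_{J'}}^2-\hf\bar x_J^t(T+\Id/m)^{-1}\bar x_J$
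gives (b). The bound $U\le W(J,\theta_{J'})-W(J)$ and \eqref{eq:square} give (c).

(d) Let $J_1,\dots,J_N$ have their centres in one unit cube, and let $M$ be their
total size. By (c), each has size at most $CM/N$. By \eqref{eq:square},
\[
W\Big(\bigcup_kJ_k\Big)\le\sum_kW(J_k,\theta_{J_1})\le\sum_kW(J_k)+CM .
\]
Also $\ln(M-1)!\ge M\ln M-2M$ and $\sum_k\ln(|J_k|-1)!\le M\ln(CM/N)$. Merging
all $N$ clusters thus changes $\sum F$ by at most $M(C-\ln N)$. This must be
non-negative, so $N$ is bounded. \qed

\section*{Proof of Lemma \ref{l:cut}}

Let $I=\{i:x_i\in D\}$, $N=n-|I|=n\varepsilon_n$ and $v=(q_k,\eta_k)_k$. Divide
$I$ into sets $B_k$ by assigning each $i$ to an index that minimises
$\ell_{v,k}(x_i)$. Only indices from a finite set determined by $D$ and $v$ can
occur. The non-empty sets among the $B_k$ and the $J\setminus I$ form a partition
of $[n]$, so
\begin{equation}\label{eq:compare}
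\sum_{J\in\hat\cJ_n}\big(F(J)-F(J\setminus I)\big)\le\sum_kF(B_k).
\end{equation}

Take a cluster $J$ and put $m=|J|$, $b=|J\setminus I|$. If $b\ge1$, then
\[
\ln\frac{(m-1)!}{(b-1)!}\le\int_b^m\ln t\,dt=(m-b)(\ln m-1)+b\ln\frac mb .
\]
If $b=0$, we use $\ln(m-1)!\le m(\ln m-1)+1$ and read $b\ln(m/b)$ as $0$. In both
cases \eqref{eq:add} and the monotonicity of $g$ give
\[
F(J)-F(J\setminus I)\ge\sum_{i\in J\cap I}(\hat\ell_i-\ln n+1)-b\ln\frac mb
-(1+\ln_+\alpha)\mathbf 1_{\{b=0\}} .
\]
By concavity of the logarithm, the terms $b\ln(m/b)$ add up to at most
$N\ln(n/N)$.

Now let $b=|B_k|\ge1$. We have $W(B_k)\le W(B_k,\eta_k)$,
$\ln(b-1)!\ge b\ln b-b-\ln b$, and $-b\ln b\le-b\ln(nq_k)+nq_k-b$. Hence
\[
F(B_k)\le\sum_{i\in B_k}\big(\ell_v(x_i)-\ln n+1\big)+(nq_k-|B_k|)+C\ln(n+1).
\]
The terms $nq_k-|B_k|$ add up to at most $N$. Insert both estimates in
\eqref{eq:compare}, cancel $|I|(1-\ln n)$, and divide by $n$. \qed

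\section*{Proof of Proposition \ref{p:finite}}

\begin{lem}\label{l:split}
If $w$ is optimal and $B$ is a Borel set of diameter at most $\delta$ with
$P(B)>0$, then $\ln P(B)+\inf_B\ell_w\le1+\delta^2/2$.
\end{lem}
\begin{proof}
Let $b=P(B)$ and $\eta\in B$. Let $v$ consist of $(b,\eta)$ and, if $b<1$, of all
pairs $((1-b)p_k,\theta_k)$. Then $\ell_v\le\delta^2/2-\ln b$ on $B$, and
$\ell_v\le\ell_w-\ln(1-b)$ elsewhere. Therefore
\[
0\ge\Lambda(v)-\Lambda(w)\ge
b\big(\inf\nolimits_B\ell_w-\delta^2/2+\ln b\big)+(1-b)\ln(1-b),
\]
and $(1-b)\ln(1-b)\ge-b$.
\end{proof}

Suppose that some member of $\M$ is finite. Let $w$ be its codebook and
$c_0=\max_k\norm{\theta_k}$, so that $\ell_w(x)\ge\hf(\norm x-c_0)_+^2$. If $r_Q$
is the distance of a unit cube $Q$ from the origin, Lemma \ref{l:split} gives
\begin{equation}\label{eq:cube}
P(Q)\le C\exp\{-\hf(r_Q-c_0)_+^2\}.
\end{equation}
For $c=c_0+\sqrt d+1$ the expectation in \eqref{eq:tail} is then at most
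$C\sum_Qe^{-r_Q}<\infty$. So \eqref{eq:tail} holds.

Conversely, assume \eqref{eq:tail}, and suppose that $\{A_k\}\in\M$ is infinite,
with codebook $w=(p_k,\theta_k)_k$. The function $\exp\{\hf(\norm x-c)_+^2\}$ is
convex, so Jensen's inequality on $A_k$ gives
\[
\ln p_k\le C-\hf(\norm{\theta_k}-c)_+^2\le C-\hf\norm{\theta_k}^2+c\norm{\theta_k}.
\]
Averaging the affine inequality $\ell_{w,k}-\ell_{w,j}\le0$ over $A_k$ gives
\[
-\ln p_k\le\hf\norm{\theta_k-\theta_j}^2-\ln p_j\qquad\text{for all }j,k.
\]
As $p_k\to0$, the second inequality shows that $\norm{\theta_k}\to\infty$. Adding
the two inequalities, we obtain
\[
\theta_j\cdot\theta_k\le c\norm{\theta_k}+\hf\norm{\theta_j}^2-\ln p_j+C .
\]
Choose a subsequence along which $\theta_k/\norm{\theta_k}\to u$. Fix $j$, divide
by $\norm{\theta_k}$ and pass to the limit. This gives $\theta_j\cdot u\le c$ for
every $j$. But $\theta_k\cdot u\to\infty$ along the subsequence, a contradiction.

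Finally, if all members of $\M$ are infinite, then $K_n\to\infty$ along each
subsequence provided by Proposition \ref{p:main}(b). Hence $K_n\to\infty$. \qed

\section*{Proof of Corollary \ref{c:mix}}

If $\supp G$ lies in the ball of radius $r$ about the origin, then
\eqref{eq:tail} holds with $c=r+1$. Now let $G$ be arbitrary and let $w$ be a
finite optimal codebook. Take $a\in\supp G$, a unit vector $u$ and $\delta>0$.
Let $B$ be the ball of radius $\delta$ about $tu$. The part of $G$ within
distance $\delta$ of $a$ has positive mass, so as $t\to\infty$
\begin{align*}
\ln P(B)&\ge-\hf(\norm{tu-a}+2\delta)^2-O(1)=-t^2/2+t(u\cdot a-2\delta)-O(1),\\
\inf\nolimits_B\ell_w&\ge t^2/2-t\big(\max\nolimits_ku\cdot\theta_k+\delta\big)-O(1).
\end{align*}
Lemma \ref{l:split} gives $u\cdot a\le\max_ku\cdot\theta_k+3\delta$. Since $u$ and
$\delta$ are arbitrary, $\supp G\subseteq\conv\{\theta_k\}$. Thus no member of
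$\M$ is finite when $\supp G$ is unbounded, and every member has at least
$1+\dim\conv\supp G$ cells. Propositions \ref{p:main}(b) and \ref{p:finite}
complete the proof. \qed

\section*{Proof of Proposition \ref{p:count}}

Let $n$ be large and write $c=c_n$. By Corollary \ref{c:local} there is a cluster
$J_0$ with $-\ln p_{J_0}\le C$ and $\norm{\theta_{J_0}}\le C$. Take any cluster
$J$ and put $t=\norm{\bar x_J}$. Jensen's inequality and the assumption give
\begin{equation}\label{eq:upper}
\ln p_J\le C-\hf(t-c)_+^2\le C-t^2/2+ct .
\end{equation}
As $p_J\ge1/n$, we get $\norm{\theta_J}\le t\le c+C\sqrt{\ln n}$. Lemma
\ref{l:moves}(b) with $J'=J_0$ gives
\begin{equation}\label{eq:lower}
\ln p_J\ge-t^2/2-C(1+t)+\kappa t^2/|J| ,
\end{equation}
and this also holds for $J=J_0$, for which $t$ is bounded. Comparing
\eqref{eq:upper} with \eqref{eq:lower}, we find that $t/|J|\le Cc$. Consequently
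\[
\norm{\bar x_J-\theta_J}=\norm{T^{-1}\theta_J}/|J|\le Cc,\qquad
\big|\ln p_J+\hf\norm{\theta_J}^2\big|\le Cc\,(c+\norm{\theta_J}).
\]
Insert these estimates in Lemma \ref{l:moves}(b) for two clusters with centres
$\theta$ and $\theta'$. Since
$\hf\norm\theta^2-\hf\norm{\theta'}^2-\hf\norm{\theta-\theta'}^2
=\theta'\cdot(\theta-\theta')$, there is a constant $C_1\ge1$ with
\begin{equation}\label{eq:pair}
\theta'\cdot(\theta-\theta')\le C_1c\,(c+\norm\theta+\norm{\theta'}).
\end{equation}

By Lemma \ref{l:moves}(d) it remains to count the unit cubes that contain centres.
The centres with $\norm\theta\le2\sqrt d\,C_1c$ occupy $O(c^d)$ cubes. For each
other centre, choose a coordinate $i$ and a sign $s$ with
$s\theta^{(i)}\ge\norm\theta/\sqrt d$. Classify these centres by $i$, $s$ and the
integer parts of the other $d-1$ coordinates. There are
$O((c+\sqrt{\ln n})^{d-1})$ classes.

Let $\theta,\theta'$ lie in one class, with
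$y=s(\theta^{(i)}-\theta'^{(i)})\ge0$. By \eqref{eq:pair},
\[
y\norm{\theta'}/\sqrt d-\sqrt d\,\norm{\theta'}\le
C_1c\,\big(c+2\norm{\theta'}+y+\sqrt d\big).
\]
Because $C_1c\le\norm{\theta'}/(2\sqrt d)$, this implies $y\le Cc$. So each class
occupies $O(c)$ cubes, and the bound follows. For an i.i.d.\ sample under
\eqref{eq:tail}, the strong law of large numbers allows a constant $c_n$. \qed

\section*{Proof of Proposition \ref{p:light}}

Put $\nu=\E X$.

\begin{lem}\label{l:prob}
Assume \eqref{eq:light} and let $A,b>0$. There is $t_0$ such that the following
event has probability $O(N^{-b/2})$: some non-empty $J\subseteq[N]$, with
$m=|J|\le e^{-A-2}N$ and $t=\norm{\bar X_J-\nu}\ge t_0$, satisfies
\begin{equation}\label{eq:bad}
m\big(t^2/2+\ln(m/N)+A\big)\ge bt^2 .
\end{equation}
\end{lem}
\begin{proof}
We may assume that $\nu=0$. Put $\varepsilon=e^{-A-2}/4$. Choose $t_0>1$ so that
$\PP(u\cdot X>r)\le\varepsilon e^{-r^2/2}$ for all unit vectors $u$ and all
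$r\ge(t_0-1)/2$. For $\norm\lambda\ge t_0-1$ let
$Y_i=\exp\{\lambda\cdot X_i-\norm\lambda^2/2\}$. If $y\ge1$, then
\[
\PP(Y_i>y)\le\varepsilon\exp\Big\{-\hf\Big(\frac{\norm\lambda}2
+\frac{\ln y}{\norm\lambda}\Big)^2\Big\}\le\frac\varepsilon y ,
\]
and therefore
\begin{equation}\label{eq:mom}
\E\exp\{\hf\ln_+(Y_i/y)\}=1+\int_1^\infty\PP(Y_i>yz^2)\,dz\le1+\varepsilon/y .
\end{equation}

Suppose that $J$ is as in the statement. Choose $\lambda\in d^{-1/2}\mathbb Z^d$
with $\norm{\lambda-\bar X_J}\le1$, and put $y_m=e^{-A-2}N/m\ge1$. Then
$\sum_{i\in J}\ln Y_i\ge m(t^2-1)/2$, so \eqref{eq:bad} gives
$\sum_{i\in J}\ln(Y_i/y_m)\ge bt^2+3m/2$. Moreover $t^2\ge2\ln(N/m)-2A$ by
\eqref{eq:bad}, and $t^2\ge\norm\lambda^2/2-1$. Hence
\[
\sum_{i\le N}\ln_+(Y_i/y_m)\ge
\tfrac32m+b\ln(N/m)+\tfrac b4\norm\lambda^2-b(A+\hf).
\]
This event depends only on $m$ and $\lambda$. By \eqref{eq:mom}, Markov's
inequality and $N\varepsilon/y_m=m/4$, its probability is at most
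$Ce^{-m/2}(m/N)^{b/2}e^{-b\norm\lambda^2/8}$. Now sum over $m$ and $\lambda$.
\end{proof}

A cube at distance $r>0$ from $\nu$ lies in a half-space
$\{x:u\cdot(x-\nu)\ge r\}$. So \eqref{eq:light}, even with $O$ in place of $o$,
implies \eqref{eq:cube} with $c_0=\norm\nu$, and hence \eqref{eq:tail}. Fix a
realisation of the sample with the following almost sure properties:
\begin{itemize}
\item the assumptions of Proposition \ref{p:count} hold with constant $c_n$;
\item $\int\norm x^2dP_n=O(1)$ and $\norm{\bar x_{[n]}-\nu}=O(n^{-1/3})$;
\item for $b=\kappa/2$ and each positive integer $A$, the event of Lemma
\ref{l:prob} occurs for only finitely many $N$ of the form $2^j$ (by the
Borel--Cantelli lemma).
\end{itemize}
Constants may now depend on the realisation.

Suppose that along a subsequence there are clusters $J$ with $p_J\to0$. Put
$m=|J|$ and $t=\norm{\bar x_J-\nu}$. By \eqref{eq:lower}, $t\to\infty$. By
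\eqref{eq:upper}, $t=O(\sqrt{\ln n})$ and $p_Jt^2=O(1)$. Average Lemma
\ref{l:moves}(b) over $J'\ne J$ with the weights
$\omega_{J'}=|J'|/(n-m)\le2p_{J'}$. With
$\bar\theta=\sum_{J'\ne J}\omega_{J'}\theta_{J'}$ we obtain
\begin{equation}\label{eq:avg}
-\ln p_J+\frac{\kappa\norm{\bar x_J}^2}m\le\frac{t^2}2+t\norm{\bar\theta-\nu}
+\sum_{J'\ne J}\omega_{J'}\big(\hf\norm{\theta_{J'}-\nu}^2-\ln p_{J'}\big)+\ln_+\alpha .
\end{equation}
The sum is bounded. Indeed, comparison with $J_0$ in Lemma \ref{l:moves}(c) gives
$-\ln p_{J'}\le C(1+\norm{\theta_{J'}}^2)$, and
$\sum p_{J'}\norm{\theta_{J'}}^2\le\sum p_{J'}\norm{\bar x_{J'}}^2\le\int\norm x^2dP_n$.
Next, $|J'|(\bar x_{J'}-\theta_{J'})=T^{-1}\theta_{J'}=O(\sqrt{\ln n})$, so
\[
(n-m)(\bar\theta-\nu)=n(\bar x_{[n]}-\nu)-m(\bar x_J-\nu)+O(K_n\sqrt{\ln n}).
\]
By Proposition \ref{p:count} and the bounds on $t$, this gives
$t\norm{\bar\theta-\nu}=O(1)$.

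Finally, $\norm{\bar x_J}^2\ge t^2/2$ for large $n$. Let $N$ be the power of $2$
with $n\le N<2n$. Then \eqref{eq:avg} implies \eqref{eq:bad} with $b=\kappa/2$ and
a fixed integer $A$, for all large $n$ in the subsequence. This contradicts the
choice of the realisation, and proves the first claim.

Along a subsequence as in Proposition \ref{p:main}(b), the limit $\cA$ is finite,
and the clusters after the first $|\cA|$ contain $o(n)$ observations in total. By
the first claim there are eventually no such clusters, so $K_n=|\cA|$. Every
subsequence contains one of this kind, which proves the second claim. \qed

\section*{Proof of Proposition \ref{p:sharp}}

We place atoms on distant spheres. Their mass is just too small for them to form
cells of a maximiser, but sampling fluctuations push many of them over the
threshold.

Put $L=5\sqrt d$, and call a set \emph{separated} if its points are at mutual
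distance at least $L$. If $k$ separated points have mean squared distance
$\sigma^2$ from their average, then
\begin{equation}\label{eq:var}
\ln k\le\sigma^2/2 .
\end{equation}
Indeed, for $k\ge2$ we have $\sigma\ge L/2$. At least half of the points lie
within $\sqrt2\sigma$ of the average, so comparing volumes gives
$k\le2(1+3\sigma/L)^d$. Hence
$\ln k\le(4\ln2+6d)\sigma^2/L^2\le\sigma^2/2$.

Call a distribution \emph{admissible} if it is symmetric, has finite support and
an atom at $0$, and has $\{\R^d\}$ as its only maximiser. Thus $\delta_0$ is
admissible. Fix an admissible $P$. For large $R$, choose a symmetric separated
subset $S$ of the sphere of radius $R$ with $|S|$ of order $R^{d-1}$, and put
\[
q=e^{1-R^2/2-R^{-6}},\qquad P_R=P+q\sum_{a\in S}(\delta_a-\delta_0),\qquad
n=\lceil R^{10}/q\rceil,\qquad \beta=nq .
\]
As $R\to\infty$ we have $\beta\sim R^{10}$ and $\ln n\sim R^2/2$.

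\medskip\noindent\emph{Step 1: $P_R$ is admissible for large $R$.}
We must show that $\Delta<0$ under $P_R$ for every partition with at least two
cells. For partitions that divide $\supp P$, the value under $P$ is at most a
negative constant. The value under $P_R$ exceeds it by at most $o(1)$, uniformly,
because $q|S|R^2\to0$.

In any other partition one cell contains $\supp P$. Write its probability as
$1-b$, where $0<b\le q|S|$. As $P_R$ has mean zero, this cell contributes at most
$b^2R^2+(1-b)\ln(1-b)\le b^2(R^2+1)-b$ to $\Delta$. A cell consisting of $k$
points of $S$ has $\norm{\mu_A}^2=R^2-\sigma^2$. By \eqref{eq:var} it contributes
at most $kq(R^2/2+\ln q)=kq(1-R^{-6})$. Altogether
$\Delta\le b^2(R^2+1)-bR^{-6}<0$.

\medskip\noindent\emph{Step 2: for a sample of size $n$ from $P_R$, we have
$K_n\ge\gamma(\ln n)^{(d-1)/2}$ with probability tending to $1$, where $\gamma>0$
does not depend on $P$.}
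Let $N_a$ be the number of observations at $a\in S$, and call $a$ \emph{heavy} if
$N_a\ge\beta+\sqrt\beta$. With probability tending to $1$, the following hold.
\begin{enumerate}[(i)]
\item $N_a\le2\beta$ for all $a\in S$. This follows from Chernoff's bound.
\item At least $|S|/10$ atoms are heavy. Indeed, each is heavy with probability
above $0.15$ by the central limit theorem. These events are negatively correlated
for multinomial counts \cite{JP}, and $|S|\to\infty$, so Chebyshev's inequality
applies.
\item All observations in $\supp P$ belong to one cluster $J_0$. Indeed, by
Proposition \ref{p:main}(b) with $A_1=\R^d$ and $E=\supp P$, this is true of
every sufficiently large data set whose empirical distribution is sufficiently
close to $P$ in total variation.
\item $|J_0|\ge n/2$ and $\norm{\theta_{J_0}}\le n^{-1/3}$. Indeed, the
observations in $\supp P$ have a sum of order $\sqrt n$ in probability, and by
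(i) there are at most $2\beta|S|$ others.
\end{enumerate}
Assume (i)--(iv). Suppose that the set $B$ of all observations at a heavy atom
$a$ lies in $J_0$. By \eqref{eq:add} and the bound $W(B)\le W(B,a)$,
\[
F(J_0)-F(J_0\setminus B)\ge N_a\big(\hf\norm{a-\theta_{J_0}}^2-\ln n\big),\qquad
F(B)\le N_a(1-\ln N_a)+CR^2 .
\]
Making $B$ a separate cluster cannot decrease $\sum F$, so
\[
CR^2\ge N_a\big(\hf\norm{a-\theta_{J_0}}^2+\ln(N_a/n)-1\big)
\ge N_a\big(\ln(1+\beta^{-1/2})-R^{-6}-Rn^{-1/3}\big)\ge R^5/2 .
\]
This is false for large $R$. So every heavy atom is met by a cluster other than
$J_0$.

Let $J\ne J_0$ meet exactly $k$ atoms. They all lie in $S$, and $|J|\le2\beta k$.
By Lemma \ref{l:moves}(a), every $i\in J$ satisfies
\[
\hf\norm{x_i-\theta_J}^2\le\ln(|J|/n)+R^2/2+C\le\ln k+C ,
\]
with constants depending only on $d$ and $\alpha$. Thus $k$ separated points lie
in a ball of radius $\sqrt{2\ln k+C}$, which forces $k\le C$. By (ii),
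$K_n\ge|S|/(10C)$, as required.

\medskip\noindent\emph{Step 3: iteration.}
Let $P^{(0)}=\delta_0$, $R_0=0$, $n_0=2$ and $P^{(j)}=(P^{(j-1)})_{R_j}$, with
corresponding $S_j,q_j,n_j$. Choose $R_j>R_{j-1}+L$ so large that $P^{(j)}$ is
admissible, $n_j>n_{j-1}$, $q_j|S_j|\le2^{-j}/n_{j-1}$, and the conclusion of
Step 2 fails with probability at most $2^{-j}$. Then the $P^{(j)}$ converge to a
symmetric distribution $P$, whose total variation distance from $P^{(j)}$ is at
most $2^{-j}/n_j$. For a sample from $P$, the bound
$K_{n_j}\ge\gamma(\ln n_j)^{(d-1)/2}$ therefore fails with probability at most
$2^{1-j}$. By the Borel--Cantelli lemma it holds almost surely for all large $j$.

It remains to check the tails. The atoms of $P$ are separated, and an atom $a$
has mass at most $e^{1-\norm a^2/2}$. If $\norm u=1$ and $u\cdot a>t\ge0$, then
$\norm a^2\ge t^2+\norm{a-tu}^2$. Hence
\[
\PP(u\cdot X>t)\le e^{1-t^2/2}\sum_ae^{-\norm{a-tu}^2/2}\le Ce^{-t^2/2}.
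\]
As noted after Lemma \ref{l:prob}, this implies \eqref{eq:tail}. \qed

\end{document}
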